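\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts}
\usepackage[english]{babel}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\p{\varphi}
\def\e{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\t{\theta}
\def\la{\langle}
\def\ra{\rangle}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Th}{Theorem}
\newtheorem*{ThL}{Theorem LO}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThF}{Theorem F}
\newtheorem*{de}{Definition}
\newtheorem*{Pro}{Proposition}
\newtheorem*{Cor}{Corollary}

\begin{document}

\title{Fourier quasicrystals without the idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\small
\begin{quote}
\noindent{\bf Abstract.}
S.Yu.~Favorov (2015), extending a theorem of A.~C\'ordoba, proved that a
uniformly discrete set in $\R^p$ is a finite union of translated full-rank
lattices if it is the support of a measure whose masses have finitely many
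moduli and whose Fourier transform is atomic and translation bounded. The
proof rests on Cohen's idempotent theorem.

We give a short direct proof. It uses only elementary Fourier series on a
compact group, and it applies whenever the masses are bounded away from zero.
We also include short proofs of the other two results of Favorov's paper.
\medskip
\end{quote}
}

\bigskip

Write $e(\tau)=\exp(2\pi i\tau)$, and let $B(x,r)$ denote the open ball in
$\R^p$ with center $x$ and radius $r$. The Fourier transforms of a Schwartz
function $f$ and of a tempered measure $\mu$ are given by
$$
 \hat f(s)=\int_{\R^p}f(x)e(-\la s,x\ra)\,dx,\qquad \hat\mu(f)=\mu(\hat f).
$$
A subset of $\R^p$ is {\it discrete} if it has finitely many points in each
ball, {\it uniformly discrete} if the distances between its distinct points
have a positive lower bound, and {\it relatively dense} if it meets all balls
of some fixed radius. A {\it full-rank lattice} is a discrete subgroup that
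spans $\R^p$. We write $\d_x$ for the unit mass at $x$, and
$\d_E=\sum_{x\in E}\d_x$.

By Poisson's formula, the transform of $\d_L$ for a full-rank lattice $L$ is a
multiple of $\d_{L^*}$, where $L^*$ is the dual lattice. J.C.~Lagarias
\cite{La} conjectured a converse: if $\mu$ and $\hat\mu$ are both measures
with uniformly discrete supports, then finitely many translates of one lattice
cover $\supp\mu$.

\begin{ThL}[N.~Lev, A.~Olevskii \cite{LO}]
This is true for $p=1$. For positive $\mu$ it is true in every dimension.
\end{ThL}

Favorov \cite{F1} found a counterexample in the plane, which can be checked as
follows. The measure $\rho=\sum_{m\in\Z}(-1)^m\d_{m+1/2}$ equals
$-ie(x/2)\d_{\Z+1/2}$, so Poisson's formula gives $\hat\rho=-i\rho$. Hence for
$$
 \nu=\d_{\Z^2}+\d_{\sqrt2\Z}\otimes\rho\qquad\mbox{we have}\qquad
 \hat\nu=\d_{\Z^2}-\frac{i}{\sqrt2}\,\d_{\Z/\sqrt2}\otimes\rho.
$$
In each sum the two terms are carried by horizontal lines at least $1/2$
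apart, so both supports are uniformly discrete. Suppose that finitely many
cosets of a group $L$ cover $\supp\nu$. Then two of the points $(n,0)$ lie in
one coset, and so do two of the points $(m\sqrt2,1/2)$. Thus $L$ contains
$(k,0)$ and $(l\sqrt2,0)$ for some nonzero integers $k,l$. These vectors
generate a dense subgroup of a line, so $L$ is not a lattice.
\bigskip

One is therefore led to allow several lattices.

\begin{de}
A measure $\sigma$ on $\R^p$ is translation bounded if its variation satisfies
$\sup_x|\sigma|(B(x,1))<\infty$.
\end{de}

\begin{ThC}[A.~C\'ordoba \cite{C}]
Let $\mu=\sum_{\l\in\L}a_\l\d_\l$, where $\L\subset\R^p$ is uniformly discrete
and the $a_\l\neq0$ take finitely many values. If $\hat\mu$ is an atomic
translation bounded measure, then $\L$ is a finite union of translates of
full-rank lattices.
\end{ThC}

Our main subject is the following extension.

\begin{ThF}[S.Yu.~Favorov {\cite[Theorem 1]{F1}}]
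In Theorem C it suffices that the moduli $|a_\l|$ take finitely many values.
\end{ThF}

Later Favorov \cite{F2} showed that $\inf|a_\l|>0$ is enough, and that
translation boundedness may be relaxed to $|\hat\mu|(B(0,R))=O(R^p)$. All the
proofs known to us follow a scheme of Y.~Meyer \cite{M}. One builds a measure
on the Bohr compactification of $\R^p$ and makes it idempotent, by a
polynomial in \cite{F1} and by a local Wiener--L\'evy theorem in \cite{F2}.
Cohen's theorem \cite{Co} then places $\L$ in the coset ring. It remains to
describe the discrete members of this ring, as M.~Kolountzakis \cite{K} did,
and to eliminate the cosets of lower rank.

None of these steps is needed below. We prove the following form of the
result, which contains Theorems C and F. A remark after the proof covers the
weaker growth condition.

\begin{Th}\label{T1}
Let $\mu=\sum_{\l\in\L}a_\l\d_\l$ be a tempered measure, where
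$\L\subset\R^p$ is uniformly discrete and $|a_\l|\ge c>0$ for all $\l\in\L$.
Suppose that $\hat\mu=\sum_sb_s\d_s$ is an atomic translation bounded measure.
Then $\L$ is a disjoint union of finitely many translates of full-rank
lattices.
\end{Th}

The idea is to study the displacement $\t(x)$ of a point $x$ from the nearest
point of $\L$. Translation boundedness of $\hat\mu$ means that the functions
$e(\la t,\t\ra)$, suitably cut off, have absolutely convergent Fourier series
with a bound independent of $t$. As in the Beurling--Helson theorem \cite{BH},
this forces $\t$ to be locally affine. The set $\L$, where $\t$ vanishes, is
then locally a coset.

We use the following standard facts (see \cite[Ch.~1]{R}). Integrals over a
compact abelian group $G$ are taken with respect to the Haar probability
measure, which is positive on nonempty open sets. The continuous functions on
$G$ with finite norm $\|f\|=\sum_\chi|\hat f(\chi)|$ form an algebra $A(G)$,
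and $\|fg\|\le\|f\|\,\|g\|$. The Bohr compactification of $\R^p$ is a compact
abelian group $G$ in which $\R^p$ is continuously embedded as a dense
subgroup. Its characters are the continuous extensions of the functions
$e(\la s,x\ra)$, $s\in\R^p$. Any nonempty open subset of this group has
finitely many translates by vectors of $\R^p$ that cover the group. Therefore
\begin{equation}\label{dense}
 O\cap\R^p\ \mbox{ is relatively dense in }\R^p
 \mbox{ for every open }O\subset G,\ O\ne\emptyset.
\end{equation}

The next statement is a local version of the Beurling--Helson theorem; for an
extension of that theorem by means of Cohen's, see \cite{D}. The function
$\Phi$ in the proof, the averaging that isolates its zero set, and inequality
(\ref{energy}) come from J.-P.~Kahane's proof for the circle \cite{Ka}, as
described by V.~Lebedev \cite{Le}. On the circle one finishes by
connectedness. Here we localize the inequality instead.

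\begin{Pro}
Let $G$ be a compact abelian group, $h\in C(G)$, $U=\{h\neq0\}$, and let
$\t:U\to\R^p$ be continuous. Put $g_t=h\,e(\la t,\t\ra)$ on $U$ and $g_t=0$
elsewhere. Suppose that $\|g_t\|\le C$ for all $t\in\R^p$. Then for each $c>0$
there is a symmetric open neighborhood $V$ of zero such that, whenever
$|h(z)|\ge c$ and $x,y\in z+V$, the points $x$, $y$, $x+y-z$ belong to $U$ and
$$
 \t(x+y-z)=\t(x)+\t(y)-\t(z).
$$
\end{Pro}

{\bf Proof}. For $f\in A(G)$ define a function on $G^3$ by
$$
 Qf(x,y,z)=f(x)f(y)\overline{f(z)f(x+y-z)}.
$$
Multiplying out the four Fourier series, we see that $\|Qf\|\le\|f\|^4$ and
$\int Qf=\sum|\hat f|^4$. H\"older's inequality
$(\sum|\hat f|^2)^3\le(\sum|\hat f|)^2\sum|\hat f|^4$ and Parseval's identity
therefore give
\begin{equation}\label{energy}
 \Big(\int_G|f|^2\Big)^3\le\|f\|^2\int_{G^3}Qf.
\end{equation}

Let $H=Qh$. On the open set $\{H\ne0\}$ consider the continuous function
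$$
 \Phi(x,y,z)=\t(x)+\t(y)-\t(z)-\t(x+y-z),
$$
and put $\Phi=0$ elsewhere. Then $Qg_t=H\,e(\la t,\Phi\ra)$, which is jointly
continuous in $t,x,y,z$. Let $\g_n$ be the Gaussian probability measure on
$\R^p$ with transform $\exp(-n|\xi|^2)$, and set
$$
 K_n=\int_{\R^p}Qg_t\,d\g_n(t)=H\exp(-n|\Phi|^2).
$$
We have $\|K_n\|\le C^4$, and $K_n\to H{\bf 1}_{\{\Phi=0\}}$ pointwise and
boundedly. Each Fourier coefficient of $K_n$ converges, so by Fatou's lemma
the coefficients of the limit are absolutely summable. Hence there is a
{\it continuous} function $K$ on $G^3$ such that
$$
 K=H{\bf 1}_{\{\Phi=0\}}\quad\mbox{almost everywhere}.
$$
On the open set $\{K\ne0\}$ we have $K=H$ almost everywhere, hence everywhere.
In particular $\Phi$ is continuous on this set. It vanishes there almost
everywhere, hence everywhere. Thus, at every point of $G^3$,
\begin{equation}\label{alt}
 K\neq0\quad\Longrightarrow\quad H=K\neq0\ \mbox{ and }\ \Phi=0.
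\end{equation}

We now compute $K$ on the diagonal. Let $w\in U$, and let $O$ be a
neighborhood of $w$. Take $u\in A(G)$ that vanishes outside $O$ but not at
$w$; for instance, $u={\bf 1}_{w+W}*{\bf 1}_W$ with a small symmetric open
neighborhood $W$ of zero. Since $|ug_t|=|uh|$ and $\|ug_t\|\le C\|u\|$,
inequality (\ref{energy}) gives
$$
 \int_{G^3}Qu\cdot Qg_t=\int_{G^3}Q(ug_t)\ge
 \frac{\big(\int_G|uh|^2\big)^3}{C^2\|u\|^2}>0,
$$
and the lower bound does not depend on $t$. Integrating against $\g_n$ and
letting $n\to\infty$, we get $\int Qu\cdot K>0$. So $O^3$ contains a point
where $K\ne0$, and at this point $K=H$ by (\ref{alt}). As $O$ is arbitrary,
continuity yields
$$
 K(w,w,w)=H(w,w,w)=|h(w)|^4.
$$

Finally, $K$ is uniformly continuous. Choose $V$ so that
$|K(x,y,z)-K(z,z,z)|<c^4$ whenever $x,y\in z+V$. If also $|h(z)|\ge c$, then
$K(x,y,z)\neq0$, and (\ref{alt}) is the required conclusion.\qed
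\medskip

{\bf Proof of Theorem \ref{T1}}. Let $G$ be the Bohr compactification of
$\R^p$. For $\psi\in C_c^\infty(\R^p)$ the definition of $\hat\mu$ gives
$$
 (\mu*\psi)(x)=\sum_sb_s\hat\psi(s)e(\la s,x\ra).
$$
The series converges absolutely, so $\mu*\psi$ extends to an element of
$A(G)$. Choose $r>0$ such that the balls $B(\l,r)$, $\l\in\L$, are disjoint,
and $\p\in C_c^\infty(B(0,r))$ with $\p(0)=1$. Consider on $G$ the functions
$$
 h=\mu*\p,\qquad g_t=\mu*\big(e(\la t,x\ra)\p(x)\big),\qquad
 D=\mu*\big(x\p(x)\big),
$$
the last of which takes values in $\C^p$. Since $\hat\mu$ is translation
bounded and $\hat\p$ decreases rapidly,
\begin{equation}\label{norm}
 \|g_t\|=\sum_s|b_s|\,|\hat\p(s-t)|\le C\qquad\mbox{for all }t\in\R^p.
\end{equation}
On $\R^p$ all these functions vanish outside the balls, while on $B(\l,r)$
$$
 h(x)=a_\l\p(x-\l),\quad g_t(x)=h(x)e(\la t,x-\l\ra),\quad D(x)=h(x)(x-\l).
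$$
Put $\t=D/h$ on the open set $U=\{x\in G:h(x)\ne0\}$. As $\R^p$ is dense in
$G$, we have $|g_t|=|h|$ on $G$, the continuous function $\t$ takes values in
$\R^p$, and $g_t=h\,e(\la t,\t\ra)$ on $U$. Moreover, $|h|\ge c$ and $\t=0$ on
$\L$, and
\begin{equation}\label{proj}
 x-\t(x)\in\L,\quad|\t(x)|<r\qquad\mbox{for }x\in U\cap\R^p.
\end{equation}
Let $V$ be the neighborhood given by the Proposition. If $x,y,z\in\L$ and
$x,y\in z+V$, then $\t(x+y-z)=0$. By (\ref{proj}),
\begin{equation}\label{law}
 x,y,z\in\L,\quad x,y\in z+V\quad\Longrightarrow\quad x+y-z\in\L.
\end{equation}

For $\l\in\L$ put $P_\l=(\L-\l)\cap V$, and let $L_\l$ be the group generated
by $P_\l$. If $v\in P_\l$, then (\ref{law}) says that $P_\l\subset P_{\l+v}$.
Since $-v\in P_{\l+v}$, the opposite inclusion holds for the same reason. Thus
$P_{\l+v}=P_\l$ and $-v\in P_\l$. By induction on the number of summands from
$P_\l$, we obtain $\l+L_\l\subset\L$ and $P_x=P_\l$ for all $x\in\l+L_\l$.
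Consequently the groups $L_\l$ are discrete, and the cosets $\l+L_\l$ form a
partition of $\L$.

This partition is finite. Indeed, finitely many translates of a neighborhood
$W$ of zero with $W-W\subset V$ cover $G$, and the points of $\L$ in any one
translate belong to the same coset.

It remains to check that $L_\l$ has full rank. The set
$\{x\in U:\,x-\t(x)\in\l+V\}$ is open in $G$ and contains $\l$. By
(\ref{dense}), its intersection with $\R^p$ is relatively dense. By
(\ref{proj}), each point of this intersection is within distance $r$ of
$\l+P_\l$. Hence $L_\l$ is relatively dense, and it spans $\R^p$.\qed
\medskip

{\bf Remark}. The same proof gives the theorem of \cite{F2}, where only
$|\hat\mu|(B(0,R))=O(R^p)$ is assumed. In this case the equality in
(\ref{norm}) shows that, for $R\ge1$,
$$
 \int_{B(0,R)}\|g_t\|\,dt=\int_{\R^p}|\hat\p(v)|\,|\hat\mu|(B(v,R))\,dv
 \le C_1R^p.
$$
Given $t$, average $\|g_{t+v}\|+\|g_v\|$ over $v\in B(0,1+|t|)$. We find a $v$
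for which this sum is at most a constant $C_2$ independent of $t$. The
function $|h|^2e(\la t,\t\ra)=g_{t+v}\overline{g_v}$ then has norm at most
$C_2^2$. Now apply the Proposition with $|h|^2$ and $c^2$ in place of $h$ and
$c$.
\bigskip

The remaining theorem of \cite{F1} gives a condition under which a single
lattice suffices.

\begin{de}
A measure $\mu$ on $\R^p$ is almost periodic if $\mu*\psi$ is a Bohr almost
periodic function for every continuous $\psi$ with compact support.
Equivalently, each $\mu*\psi$ extends continuously to the Bohr
compactification.
\end{de}

\begin{Th}[{\cite[Theorem 2]{F1}}]\label{T2}
Let $\mu_j=\sum_{x\in\L_j}a_j(x)\d_x$, $j=1,2$, be nonzero almost periodic
measures with $|a_j(x)|\ge c>0$ on $\L_j$. If $\L_1-\L_2$ is discrete, then
there are a full-rank lattice $L$ and finite sets $F_1,F_2$ such that
$\L_j=L+F_j$, $j=1,2$.
\end{Th}

The plan of the proof, to correct an almost period into a period, is
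Favorov's. We only shorten its execution.
\medskip

{\bf Proof}. Apply (\ref{dense}) to the set where a nonzero convolution
$\mu_j*\psi$ does not vanish. We find $R$ such that every ball of radius $R$
meets both $\L_1$ and $\L_2$. Choose $\e\in(0,1)$ such that distinct points of
$$
 E=(\L_1-\L_2)\cap B(0,2R+2)
$$
are at least $2\e$ apart. Distinct points of $\L_1$ are then at least $2\e$
apart too, as one sees by subtracting a nearby point of $\L_2$. The same holds
for $\L_2$.

Take a continuous $\psi$ supported in $B(0,\e)$ with $\psi(0)=1$, and put
$f_j=\mu_j*\psi$. Then $|f_j|\ge c$ on $\L_j$. By uniform continuity on the
Bohr compactification and (\ref{dense}), the vectors $\tau$ with
$$
 \sup_x|f_j(x+\tau)-f_j(x)|<c,\qquad j=1,2,
$$
form a relatively dense set. Fix such a $\tau$. For $x\in\L_j$ we have
$f_j(x+\tau)\ne0$, so there is a unique $T_j(x)\in B(\tau,\e)$ with
$x+T_j(x)\in\L_j$.

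Let $x\in\L_1$ and $y\in\L_2$ lie in one ball $B(z,R)$. The vectors $x-y$ and
$x-y+T_1(x)-T_2(y)$ belong to $E$ and are less than $2\e$ apart, so
$T_1(x)=T_2(y)$. Thus $T_1$ and $T_2$ take one common value on $B(z,R)$. Since
the balls are open, this value is locally constant in $z$, and so it is a
constant $T$. We get $\L_j+T\subset\L_j$, where $|T-\tau|<\e$. The vector
$-\tau$ gives in the same way $\L_j+T'\subset\L_j$, where $|T'+\tau|<\e$. As
$|T+T'|<2\e$, we must have $T'=-T$. Hence $T$ is a period of both sets.

The group $L$ of common periods is therefore relatively dense. It is also
discrete, so it is a full-rank lattice. Take for $F_j$ the part of $\L_j$ in a
fundamental parallelepiped of $L$.\qed
\medskip

Taking for $\mu_2$ the image of $\mu_1$ under $x\mapsto-\a x$, we recover the
final statement of \cite{F1}.

\begin{Cor}
Let $\mu=\sum_{\l\in\L}a_\l\d_\l$ be an almost periodic measure with
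$\inf|a_\l|>0$. If $\L+\a\L$ is discrete for some real $\a\neq0$, then $\L$ is
a finite union of translates of one full-rank lattice.
\end{Cor}

In \cite{F1} this is stated for $\a\in\C$, but the restriction is necessary.
The measure $\nu$ above is almost periodic, and $\supp\nu+\a\supp\nu$ is
discrete in $\C^2$ when $\a$ is zero or nonreal.

\end{document}
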